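# A one-paragraph proof of the forbidden-pattern theorem for encounters in a corridor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csikós, Habib, Nguyen, Rabie and Viennot characterized the temporal cliques produced by agents crossing on a line by four forbidden ordered triangles. We prove both directions at once from one observation: an agent enters or leaves the gap between two others exactly when it crosses one of them. The proof needs no auxiliary construction, no cited result and no analysis of the possible orders of three agents. The same count handles missing crossings, repeated crossings and agents on a circle.

## 1. The theorem

A *temporal clique* on a finite set $V$ of agents assigns distinct times $\lambda(uv)$ to the unordered pairs $uv$ of agents.

Place the agents on a line in an initial order $<$, and go through the pairs by increasing time. The step $uv$ is *legal* if $u$ and $v$ are neighbours when their turn comes. They then *cross*, that is, exchange places. The clique is a *1D-mobility temporal clique* if all steps are legal for some initial order.

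The four *forbidden patterns* of [1, Figure 1] are the triples $a<b<c$ for which $(\lambda(ab),\lambda(ac),\lambda(bc))$ has relative order

$$(2,1,3),\qquad(3,1,2),\qquad(1,3,2),\qquad(2,3,1).$$

These are all the orders in which the outer pair $ac$ does not have the median time.

**Theorem 1** ([1, Theorem 1]). *For any temporal clique and any initial order, all steps are legal if and only if that order excludes the four patterns. In particular, a temporal clique is a 1D-mobility temporal clique if and only if some ordering of its nodes excludes the four patterns.*

## 2. Previous proofs and what is new

**The proof in [1].** Necessity is a separate lemma, proved by contradiction. For sufficiency, the authors take the first illegal step $uv$ and an agent $w$ that blocks it. They distinguish whether $w$ started before, between or after $u$ and $v$, and find a forbidden pattern in each case.

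**The inversion-set proof.** In other language, Theorem 1 is classical. The pattern-free orders on pairs are the *admissible orders* of Manin and Schechtman [2] and Ziegler [3]. They are also the *reflection orders* of the symmetric group. Their correspondence with reduced words of the longest permutation is a special case of results in [2, 4, 5].

The simplest earlier proof I know uses inversion sets. McConville [6, §4] gives it for hyperplane arrangements, and Billey, Chau and Liu [7, §4] use the same route in 2026 for affine permutations. Stripped of that generality, it runs as follows. For each $t$, form a tournament by orienting the first $t$ pairs against $<$ and all other pairs along $<$. Then prove three statements.

1. A triangle $a<b<c$ is cyclic exactly when its set of reversed pairs is $\{ac\}$ or $\{ab,bc\}$. Hence the patterns are excluded exactly when none of the tournaments has a cyclic triangle.
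2. A tournament without cyclic triangles is a linear order. This is the usual characterization of inversion sets.
3. Two linear orders that disagree on exactly one pair differ by an exchange of neighbours.

**What is new.** The contribution is the proof in Section 3. Read one pair at a time, the pattern condition says precisely that the pair is unblocked when its turn comes, and a parity count shows this.

Compared with the inversion-set proof, this count replaces the tournaments and all three statements. No linear order has to be reconstructed from pairwise comparisons. Compared with [1], it removes both the separate necessity argument and the three positional cases. It also needs no new idea when crossings repeat. On the circle it gives an explicit rule where [1] inspects all $6!$ time orders on four agents.

The ingredients are familiar. Induction along time is used in [1], as is the picture of an agent moving between two others, in the necessity lemma. It is classical that the parity of the number of crossings of two strands determines their relative order (see [8, §1.3]). Manturov [9] uses related sign bookkeeping to track adjacency of strands in braids. To my knowledge, the proof below has not appeared before.

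## 3. The proof

In a triangle $uvw$, the pair $uv$ is the outer pair when $w$ starts between $u$ and $v$. It has the median time when exactly one of $uw,vw$ precedes it. So excluding the four patterns means that, for every pair $uv$ and every third agent $w$,

$$
w\text{ starts between }u\text{ and }v
\quad\Longleftrightarrow\quad
\text{exactly one of }uw,\ vw\text{ precedes }uv.
\tag{$*$}
$$

**Proof of Theorem 1.** Suppose all steps before $uv$ are legal. A crossing changes the relative order only of the two agents that cross. So a third agent $w$ enters or leaves the gap between $u$ and $v$ exactly when it crosses one of them. When the turn of $uv$ comes, $w$ is therefore outside the gap if and only if it started inside and has made one such crossing, or started outside and has made zero or two. This is exactly $(*)$. Thus, given that the earlier steps are legal, the step $uv$ is legal if and only if $(*)$ holds for every $w$. By induction on time, all steps are legal if and only if $(*)$ always holds. ∎

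The further conclusion of [1, Lemma 2] is immediate. The $\binom{|V|}{2}$ exchanges of neighbours reverse every pair once, so they form a reduced decomposition of the order-reversing permutation.

## 4. The same count in the other models

This section is not needed for Theorem 1. It applies the argument to the models treated separately in [1, §§4–6].

Let $x_1,\dots,x_T$ be any sequence of pairs, with omissions and repetitions allowed. For disjoint sets $A,B$ of agents, let $N_t(A,B)$ be the number of $s<t$ such that $x_s$ has one member in $A$ and one in $B$.

On a circle, a step is again legal if its two agents are neighbours. Two disjoint pairs *separate each other* if their members alternate around the circle.

**Theorem 2.** *Fix an initial linear or circular order.*

*(a) On a line, all steps are legal if and only if, for every step $x_t=uv$ and every third agent $w$,*

$$
w\text{ starts between }u\text{ and }v
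\iff N_t(\{u,v\},\{w\})\text{ is odd}.
$$

*(b) On a circle, all steps are legal if and only if, for every step $x_t=uv$ and every pair $ab$ disjoint from $uv$,*

$$
uv\text{ and }ab\text{ initially separate each other}
\iff N_t(\{u,v\},\{a,b\})\text{ is odd}.
$$

**Proof.** Assume the steps before $t$ are legal. By induction, it suffices to show that step $t$ is legal exactly when the displayed conditions hold for this $t$.

(a) The agent $w$ is between $u$ and $v$ when exactly one of them is to its left. This status flips exactly at the steps counted by $N_t(\{u,v\},\{w\})$. So the displayed condition says that $w$ is not between $u$ and $v$ just before step $t$. The step is legal exactly when this holds for every $w$.

(b) The two arcs with ends $u,v$ divide the other agents into two unordered classes, possibly empty. The agents $u,v$ are neighbours exactly when one class is empty, that is, when $uv$ separates no pair.

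A crossing of $u$ or $v$ with a third agent moves that agent alone to the other class. Every other crossing leaves the division unchanged. Hence the status "$uv$ separates $ab$" flips exactly at the steps counted by $N_t(\{u,v\},\{a,b\})$. So the displayed condition says that $uv$ does not separate $ab$ just before step $t$. The step is legal exactly when this holds for every $ab$. ∎

**At most one crossing per pair.** For $a<b<c$, list in time order the pairs of this triangle that occur. Part (a) says that a listed pair is in second place if and only if it is $ac$. The lists violating this are the four patterns of Theorem 1, together with

$$(ac),\qquad(ac,ab),\qquad(ac,bc),\qquad(ab,bc),\qquad(bc,ab).$$

These are exactly the five additional patterns of [1, §4], so that characterization follows too.

**Repeated crossings.** Each condition in (a) involves only three agents, and each condition in (b) only four. Hence a sequence is legal from a given initial order exactly when its restriction to every three agents (on a line) or every four agents (on a circle) is legal. These are the reductions behind the automaton characterizations in [1, §§5.3 and 6.4].

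**Circular cliques.** View each four agents as a quadrilateral in their initial circular order. Each of its six edges shares an endpoint with four others. By (b), all steps of a temporal clique are legal if and only if, in every quadrilateral, *each diagonal is preceded by an odd number of the four edges that share an endpoint with it, and each side by an even number*. This rule can be used in place of the exhaustive table of [1, §6.3].
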